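\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\vecs}{\boldsymbol{\sigma}}

\title{Exact formulas for the $L_2$ discrepancy of digital $(0,n,2)$-nets:\\ a short proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kritzinger determined the $L_2$ discrepancy of a class of shifted digital $(0,n,2)$-nets by evaluating all Haar coefficients of the discrepancy function, in thirteen cases. We give a short, self-contained proof of his formula. On the dyadic grid the discrepancy function is a signed sum of $n$ products of a tent function and a square wave, and the required integrals follow from the symmetries of these factors. The same argument gives his formula for the symmetrized nets. It also decides which upper triangular generating matrices lead to the optimal order of $L_2$ discrepancy.
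\end{abstract}

\section{Introduction and main results}

For a set $\cP$ of $N$ points in $[0,1)^2$, the discrepancy function and the $L_2$ discrepancy are
$$
\Delta(x,y)=\frac{\#\big(\cP\cap([0,x)\times[0,y))\big)}{N}-xy,\qquad
L_2(\cP)=\Big(\int_0^1\!\!\int_0^1\Delta(x,y)^2\rd x\rd y\Big)^{1/2}.
$$
The notation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $N$. By a theorem of Roth~\cite{Roth}, the order of $L_2(\cP)$ cannot be smaller than $\sqrt{\log N}/N$.

Let $n\ge1$ and $N=2^n$. Fix $\bsa=(a_1,\dots,a_{n-1})\in\{0,1\}^{n-1}$ and $\vecs=(\sigma_1,\dots,\sigma_n)\in\{0,1\}^n$, and put $a_n=0$. To an index $j=t_1+2t_2+\dots+2^{n-1}t_n$ with binary digits $t_k$ we attach
$$
y_j=\frac{b_1}{2}+\dots+\frac{b_n}{2^n},\qquad b_k=t_k\oplus a_kt_n\oplus\sigma_k,
$$
where $\oplus$ is addition modulo $2$. Our object is the set
$$\cP_{\bsa}(\vecs)=\{(j/N,y_j):0\le j<N\}.$$
This is the shifted digital $(0,n,2)$-net of~\cite{Kr}. Its first generating matrix reverses the digits, its second one is the identity matrix with the last column replaced by $(a_1,\dots,a_{n-1},1)^\top$, and the digital shift $\vecs$ acts on the second coordinate. We prove the main theorem of~\cite{Kr} for all $n$, $\bsa$ and $\vecs$.

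\begin{theorem}[Kritzinger]\label{main}
With $\ell=\sum_{k=1}^n(1-2\sigma_k)$ and $L=\sum_{k=1}^{n-1}a_k(1-2\sigma_k)$,
\begin{align*}
\big(2^nL_2(\cP_{\bsa}(\vecs))\big)^2={}&\frac1{64}\Big((\ell-L)^2+L^2+8\ell-10L+\frac53n\Big)\\
&+\frac{2\sigma_nL-\ell+4}{2^{n+4}}+\frac38-\frac{1}{9\cdot2^{2n+3}}.
\end{align*}
In particular, $L_2(\cP_{\bsa}(\vecs))\lesssim\sqrt{\log N}/N$ holds exactly when both $|\ell-L|\lesssim\sqrt n$ and $|L|\lesssim\sqrt n$.
\end{theorem}

A few more lines give the second theorem of~\cite{Kr}. It concerns the $2N$-point set $\widetilde\cP_{\bsa}(\vecs)=\cP_{\bsa}(\vecs)\cup\cP_{\bsa}(\vecs^*)$, where $\sigma_k^*=1-\sigma_k$.

\begin{theorem}[Kritzinger]\label{sym}
For all $\bsa$ and $\vecs$,
$$
\big(2^{n+1}L_2(\widetilde\cP_{\bsa}(\vecs))\big)^2=\frac n{24}+\frac{11}8+\frac1{2^n}-\frac1{9\cdot2^{2n+1}}-\frac{(-1)^{\sigma_n}}{2^{n+2}}L.
$$
\end{theorem}

The only earlier proof of Theorem~\ref{main} known to us is the original one, which divides the Haar coefficients of $\Delta$ into thirteen families, evaluates each family and sums the squares. The case $\bsa=\boldsymbol 0$, the shifted Hammersley set, is due to Kritzer and Pillichshammer~\cite{KP}, after Halton and Zaremba~\cite{HZ} had treated particular shifts. The case $\bsa=\boldsymbol 0$ of Theorem~\ref{sym} is in~\cite{KrSym}.

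Our proof is closer to~\cite{KP,KrSym} than to~\cite{Kr}, and we take from these papers the splitting of $\Delta$ into a grid part and a rounding part. They rely on a formula of Larcher and Pillichshammer~\cite{LP}, obtained by Walsh analysis, which expresses the grid part through distances to the nearest integer. Faure~\cite{F81,F05} has formulas of the same kind for van der Corput type sequences. Proposition~\ref{exp} is a version of these formulas, and its proof is the telescoping behind the classical Faber--Schauder expansion. For the Hammersley set, the moments in Lemma~\ref{orth} were found by Pillichshammer~\cite{P}.

The simplification comes from viewing the coefficients in the expansion as translated square waves. Two translations then give the orthogonality relations, a reflection produces $(\ell-L)^2+L^2$, and a centre of mass produces all terms linear in $\ell$ and $L$. None of the cited results is assumed in our proofs.

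Section~\ref{sec2} derives the expansion, and Section~\ref{sec3} completes the proof of Theorem~\ref{main}. Theorem~\ref{sym} is proved in Section~\ref{sec4}. Section~\ref{sec5} applies the method to a question from~\cite[Section~8]{Kr}.

\section{The tent expansion of the discrepancy function}\label{sec2}

Put $h=1/N$. For $(x,y)\in(0,1]^2$ let $m=\lceil Nx\rceil$, $X=mh$ and $Y=\lceil Ny\rceil h$, so that $(x,y)$ lies in the \emph{cell} $(X-h,X]\times(Y-h,Y]$. We write $\EE$ for the integral over $(0,1]^2$. For a function of $m$ alone this is the mean over $m=1,\dots,N$. We have
\begin{equation}\label{split}
N\Delta=S+R,\qquad S=\#\{j<m:y_j<y\}-mY,\qquad R=N(XY-xy),
\end{equation}
and $S$ is constant on each cell.

In this section we use only one property of the net:
\begin{equation}\label{tri}
b_k\oplus t_k\ \text{ depends only on }\ t_{k+1},\dots,t_n.
\end{equation}
For $0\le k\le n$, a \emph{$k$-block} is a set $B$ of $2^k$ consecutive indices obtained by fixing $t_{k+1},\dots,t_n$. By~\eqref{tri}, the digits $b_{k+1},\dots,b_n$ are constant on $B$, while $(b_1,\dots,b_k)$ takes every value once. Hence the ordinates in $B$ form an arithmetic progression,
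\begin{equation}\label{prog}
\{y_j:j\in B\}=\{c_B+i2^{-k}:0\le i<2^k\},\qquad c_B=\sum_{p>k}b_p2^{-p}<2^{-k}.
\end{equation}
For $k\ge1$, the sign $\varepsilon_B=(-1)^{b_k\oplus t_k}$ is constant on $B$ too. Let $\chi_B(y)\in\{0,1\}$ be the parity of the number of terms of~\eqref{prog} that are less than $y$. This is a square wave on the circle $\mathbb{R}/\ZZ$, which switches between $0$ and $1$ at intervals of $2^{-k}$.

When $B$ is the $k$-block containing $m-1$, we write $\varepsilon_k=\varepsilon_B$ and $\chi_k=\chi_B(y)$. Finally, the tent function $\tau_k=\tau_k(m)$ is the distance from $m/2^k$ to the nearest integer.

\begin{proposition}\label{exp}
We have $S=\sum_{k=1}^n\varepsilon_k\tau_k\chi_k$.
\end{proposition}

\begin{proof}
Fix $y$. Let $f_k(j)$ be the proportion of indices $i$ with $y_i<y$ in the $k$-block containing $j$. Then $f_0(j)$ is the indicator of $y_j<y$, and $f_n(j)=Y$. Therefore
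$$
S=\sum_{k=1}^n\ \sum_{j<m}\big(f_{k-1}(j)-f_k(j)\big).
$$
Along the progression~\eqref{prog} the digit $b_k$ runs through $0,1,0,1,\dots$. So its terms come alternately from the two halves of $B$, starting with the first half exactly if $\varepsilon_B=1$. The number of ordinates below $y$ in the first half, minus that in the second half, is thus $\varepsilon_B\chi_B(y)$. It follows that $f_{k-1}-f_k$ equals $2^{-k}\varepsilon_B\chi_B(y)$ on the first half of $B$, and the negative of this on the second half. Its sum over the first $q$ indices of $B$ is $2^{-k}\min(q,2^k-q)\,\varepsilon_B\chi_B(y)$. Hence complete blocks contribute nothing, and the block containing $m-1$ contributes $\varepsilon_k\tau_k\chi_k$.
\end{proof}

\begin{lemma}\label{orth}
For fixed $m$, the functions $1,\chi_1-\frac12,\dots,\chi_n-\frac12$ of $y$ are pairwise orthogonal. So are the functions $1,\tau_1-\frac14,\dots,\tau_n-\frac14$ of $m$. Moreover,
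$$
\EE[\tau_k^2]=\frac1{12}+\frac{1}{6\cdot4^k},\qquad\text{so that}\qquad Q:=\sum_{k=1}^n\EE[\tau_k^2]=\frac n{12}+\frac{1-h^2}{18}.
$$
\end{lemma}

\begin{proof}
The translation $y\mapsto y+2^{-k}$ modulo $1$ changes the sign of $\chi_k-\frac12$ and preserves $\chi_i$ for $i>k$. The translation $m\mapsto m+2^{k-1}$ modulo $N$ changes the sign of $\tau_k-\frac14$ and preserves $\tau_i$ for $i<k$. Each inner product in question therefore equals its own negative. With $M=2^{k-1}$, averaging over one period gives
$\EE[\tau_k^2]=(2M)^{-3}\big(M^2+2\sum_{q=1}^{M-1}q^2\big)=\frac1{12}+\frac1{24M^2}$.
\end{proof}

\section{The $L_2$ discrepancy of $\cP_{\bsa}(\vecs)$}\label{sec3}

By~\eqref{split} we need the three quantities $\EE[S^2]$, $2\EE[SR]$ and $\EE[R^2]$. We abbreviate $s_k=1-2\sigma_k$.

\begin{lemma}\label{SS}
We have $\displaystyle\EE[S^2]=\frac{(\ell-L)^2+L^2}{64}+\frac{5n}{192}+\frac{1-h^2}{36}$.
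\end{lemma}

\begin{proof}
Let $T=\sum_k\varepsilon_k\tau_k$, which depends only on $m$. Then $S=\frac12T+\sum_k\varepsilon_k\tau_k(\chi_k-\frac12)$ and $(\chi_k-\frac12)^2=\frac14$. Orthogonality in $y$ gives
\begin{equation}\label{ST}
\EE[S^2]=\tfrac14\EE[T^2]+\tfrac14Q.
\end{equation}
Put $T_0=\sum_{k:\,a_k=0}s_k\tau_k$ and $T_1=\sum_{k:\,a_k=1}s_k\tau_k$. Then $T=T_0+T_1$ for $m\le N/2$, and $T=T_0-T_1$ for $m>N/2$. The product $T_0T_1$ is invariant under $m\mapsto N-m$, and it vanishes at $m=N/2$ and $m=N$ because $\tau_n$ does not occur in $T_1$. The mixed terms from the two halves thus cancel, and $\EE[T^2]=\EE[T_0^2]+\EE[T_1^2]$.

By Lemma~\ref{orth} the $\tau_k$ are uncorrelated with mean $\frac14$. So $T_0$ and $T_1$ have means $(\ell-L)/4$ and $L/4$, and their variances add up to $Q-n/16$. Now~\eqref{ST} becomes
$$\EE[S^2]=\frac{(\ell-L)^2+L^2}{64}+\frac Q2-\frac n{64},$$
and it remains to insert the value of $Q$.
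\end{proof}

\begin{lemma}\label{SR}
We have $\displaystyle2\EE[SR]=\frac{8\ell-10L}{64}+\frac{(2\sigma_nL-\ell)h}{16}$.
\end{lemma}

\begin{proof}
On a cell, $S$ is constant, and both $2R$ and $X+y$ have mean $X+Y-h/2$. Hence $2\EE[SR]=\EE[S\cdot(X+y)]$.

Fix a $k$-block $B$ and regard $\tau_k\chi_k$ as a weight on the strip where $m-1\in B$. The strip has area $2^kh$ and the two factors have means $\frac14$ and $\frac12$, so the total mass is $2^kh/8$. As a function of $m$, the tent is symmetric about the mean of $j+\frac12$ over $j\in B$. The square wave is symmetric about the midpoint of~\eqref{prog}, which is the mean of $y_j$ over $j\in B$. This locates the centre of mass, and so the integral of $X+y$ against the weight is $\frac h8\sum_{j\in B}\big((j+\frac12)h+y_j\big)$. We multiply by $\varepsilon_B$ and sum over all $B$ and $k$. By Proposition~\ref{exp},
\begin{equation}\label{cross}
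2\EE[SR]=\frac h8\sum_{j=0}^{N-1}\Lambda_j\Big(\big(j+\tfrac12\big)h+y_j\Big),\qquad\Lambda_j=\sum_{k=1}^n(-1)^{b_k\oplus t_k}.
\end{equation}
We have $\Lambda_j=\ell$ for $j<N/2$ and $\Lambda_j=\ell-2L$ for $j\ge N/2$. On these two halves $(j+\frac12)h$ has means $\frac14$ and $\frac34$. By~\eqref{prog} with $k=n-1$, the means of $y_j$ are $\frac12-(1-\sigma_n)h$ and $\frac12-\sigma_nh$. Thus
$$
2\EE[SR]=\frac{\ell}{16}\Big(\frac34-(1-\sigma_n)h\Big)+\frac{\ell-2L}{16}\Big(\frac54-\sigma_nh\Big),
$$
which is the assertion.
\end{proof}

\begin{lemma}\label{RR}
We have $\displaystyle\EE[R^2]=\frac{25}{72}+\frac h4+\frac{h^2}{72}$.
\end{lemma}

\begin{proof}
The variables separate, so $\EE[R^2]=N^2\big(\EE[X^2]^2-2\,\EE[Xx]^2+\frac19\big)$. Here $\EE[X^2]=(1+h)(2+h)/6$ and $\EE[Xx]=\EE[X^2]-\frac h2\EE[X]=(1+h)(4-h)/12$. Hence
$72\,\EE[R^2]=N^2\big((1+h)^2(h^2+16h-8)+8\big)=25+18h+h^2$.
\end{proof}

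\begin{proof}[Proof of Theorem~\ref{main}]
Adding Lemmas~\ref{SS}, \ref{SR} and~\ref{RR} gives
$$
\EE[(N\Delta)^2]=\frac{(\ell-L)^2+L^2+8\ell-10L}{64}+\frac{5n}{192}+\frac{(2\sigma_nL-\ell+4)h}{16}+\frac38-\frac{h^2}{72}.
$$
With $h=2^{-n}$ this is the stated formula. Since $|\ell|,|L|\le n$, it equals $\frac1{64}\big((\ell-L)^2+L^2\big)+O(n)$, which proves the second assertion.
\end{proof}

\section{The $L_2$ discrepancy of the symmetrized nets}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{sym}]
A star marks the quantities belonging to $\vecs^*$. We have to find $\EE[(S+S^*+2R)^2]$. Since $\varepsilon_k^*=-\varepsilon_k$, Proposition~\ref{exp} gives
$$S+S^*=\sum_{k=1}^n\varepsilon_k\tau_k(\chi_k-\chi_k^*).$$
The summands are orthogonal in $y$, by the translations used for Lemma~\ref{orth}.

For a $k$-block $B$, the waves $\chi_B$ and $\chi_B^*$ differ on $2^k$ intervals of length $|c_B-c_B^*|$, where $c_B^*=2^{-k}-h-c_B$. There are $K=2^{n-k}$ such blocks, and $c_B$ takes each value $ih$ with $0\le i<K$ once. So $\int_0^1(\chi_B-\chi_B^*)^2\rd y=|2i+1-K|/K$. The mean of this over $i$ is $\frac12$ for $k<n$, and $0$ for $k=n$. The tent is the same on every $k$-block, and therefore
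$$
\EE[(S+S^*)^2]=\frac12\sum_{k<n}\EE[\tau_k^2]=\frac{n-1}{24}+\frac{1-4h^2}{36}.
$$
As $\ell^*=-\ell$ and $L^*=-L$, Lemma~\ref{SR} gives $4\EE[(S+S^*)R]=(2\sigma_n-1)Lh/4$. By Lemma~\ref{RR}, $4\EE[R^2]=\frac{25}{18}+h+\frac{h^2}{18}$. The three terms add up to $\frac n{24}+\frac{11}8+h-\frac{h^2}{18}-(-1)^{\sigma_n}\frac{Lh}4$.
\end{proof}

\section{Further results}\label{sec5}

Replace the second generating matrix by any upper triangular matrix $C$ over $\ZZ_2$ with unit diagonal. If $\rho_1,\dots,\rho_n$ are the rows of $C-I$ and $t=(t_1,\dots,t_n)$, this means $b_k=t_k\oplus(\rho_k\cdot t)\oplus\sigma_k$. Call the resulting net $\cP_C(\vecs)$. Kritzinger~\cite[Section~8]{Kr} asked which $C$ give the optimal order without a shift. He and Pillichshammer~\cite{KrP} answered this for matrices in which each row is constant to the right of the diagonal. In general, each class of equal rows of $C-I$ contributes one square.

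\begin{theorem}\label{nut}
With an absolute implied constant,
$$
\big(2^nL_2(\cP_C(\vecs))\big)^2=\frac1{64}\sum_{\rho\in\ZZ_2^n}\Big(\sum_{k:\,\rho_k=\rho}s_k\Big)^2+O(n).
$$
In particular, the unshifted net has the optimal order of $L_2$ discrepancy exactly when $\#\{(i,k):\rho_i=\rho_k\}\lesssim n$.
\end{theorem}

\begin{proof}
Property~\eqref{tri} still holds, and hence so do~\eqref{ST} and~\eqref{cross}. As $|\Lambda_j|\le n$, the left-hand side is $\frac14\EE[T^2]+O(n)$. The diagonal terms of $\EE[T^2]$ add up to $Q=O(n)$.

Let $i<k$, and extend $\tau_k$ to real arguments by its definition. On the base of each tent of $\tau_i$ the function $\tau_k$ is affine, and $\varepsilon_i\varepsilon_k$ is constant on each $i$-block. The centre of mass argument of Lemma~\ref{SR} therefore gives
$$
\EE[\varepsilon_i\varepsilon_k\tau_i\tau_k]=\frac{s_is_kh}{4}\sum_{j=0}^{N-1}(-1)^{(\rho_i+\rho_k)\cdot t}\,\tau_k\big(j+\tfrac12\big).
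$$
The binary expansion of $j$ shows that
$$
\tau_k\big(j+\tfrac12\big)=2^{-k}\Big(\frac12+\sum_{p<k}2^{p-1}(t_p\oplus t_k)\Big)=\frac14\Big(1-\sum_{p<k}2^{p-k}(-1)^{t_p+t_k}\Big).
$$
Let $e_p$ be the unit vectors of $\ZZ_2^n$, and let $\mathbf 1\{\cdot\}$ be the indicator of a condition. Summing over $t$, we obtain
$$
\EE[\varepsilon_i\varepsilon_k\tau_i\tau_k]=\frac{s_is_k}{16}\Big(\mathbf 1\{\rho_i=\rho_k\}-\sum_{p<k}2^{p-k}\,\mathbf 1\{\rho_i=e_p+e_k+\rho_k\}\Big).
$$
The first $k$ entries of $\rho_k$ vanish, so the last condition forces $p$ and $k$ to be the positions of the first two ones in $\rho_i$. For each $i$ it thus holds for at most one pair $(p,k)$. Hence $\EE[T^2]=\frac1{16}\sum_{i,k}s_is_k\mathbf 1\{\rho_i=\rho_k\}+O(n)$, as required.
\end{proof}

\end{document}
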